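\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\baire}{\gw^\gw}
\newcommand{\cantor}{2^\gw}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Capacities without stability\footnote{2020 AMS subject classification 03E40, 03E60, 28A12.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zapletal proved that a stable capacity yields a proper forcing and that, under determinacy, all sets are capacitable for it. In each of these statements we replace stability with a weaker condition which is both necessary and sufficient.
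\end{abstract}

\section{Introduction}

In this paper a \emph{capacity} on a Polish space $X$ is a function $c:\cP(X)\to[0,\infty)$ which is

\begin{enumerate}
\item a submeasure: it vanishes at the empty set, and it is monotone and subadditive
\item outer regular: $c(A)$ is the infimum of the capacities of the open supersets of $A$
\item continuous in unions of increasing $\gw$-sequences of sets.
\end{enumerate}

\noindent Nothing is lost by excluding infinite values. Passing from $c$ to $c/(1+c)$ preserves (strong) subadditivity and does not affect the null sets, the capacitable sets, stability, or continuity in increasing unions.

Write $I_c$ for the $\sigma$-ideal of null sets and $P_{I_c}$ for the poset of positive Borel sets under inclusion. Zapletal \cite{z:potential} calls $c$ \emph{stable} if each open set $O$ has a Borel superset $\tilde O$ of the same capacity such that adding to $O$ any positive set disjoint from $\tilde O$ raises the capacity. His main theorem has two parts. If $c$ is stable then $P_{I_c}$ is proper; and under AD+, a stable capacity is continuous in increasing wellordered unions and all sets have Borel subsets of the same capacity. We determine the exact hypothesis for each part. For the first one it is the following.

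\begin{definition}
An open set $O$ \emph{absorbs} a set $A$ if $c(A\cup E)=c(E)$ for all $E\supset O$. The capacity $c$ is \emph{weakly stable} if the following holds for all $p\in P_{I_c}$ and all open sets $O_n:n\in\gw$. If for each $n$ the conditions absorbed by $O_n$ are dense below $p$, then some condition below $p$ is absorbed by all the sets $O_n$.
\end{definition}

\begin{theorem}
\label{propertheorem}
The following are equivalent for every capacity $c$:
\begin{enumerate}
\item $c$ is weakly stable
\item the forcing $P_{I_c}$ is proper
\item $P_{I_c}$ forces every countable set of ordinals to be covered by a countable set of the ground model.
\end{enumerate}
\end{theorem}

Under CH the poset has size at most $\aleph_1$, so it is then proper if and only if it preserves $\aleph_1$. It is well known that a decreasing sequence of $\sigma$-ideals can obstruct properness \cite[Section 2.2]{z:book}. The theorem shows that for capacities there is no other obstruction. This one does occur: Section~\ref{hausdorffsection} records a strongly subadditive capacity whose forcing is not proper. That example, for which we claim no novelty, gives a negative answer to the first three parts of the main question of \cite{z:potential}.

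For the second part, what matters is whether the continuity of $c$ in countable unions can be witnessed in a simply definable way.

\begin{definition}
\label{framedefinition}
A \emph{frame} for $c$ consists of a Polish space $Z$, a continuous function $w:Z\to[0,\infty)$, sets $V_z\subset\tilde V_z\subset X$ for $z\in Z$, and a relation $R\subset Z^\gw\times Z$ such that
\begin{description}
\item[(F1)] the set $\{\langle z,x\rangle:x\in V_z\}$ is open, $c(\tilde V_z)\leq w(z)$ for all $z$, and $c(A)=\inf\{w(z):A\subset V_z\}$ for all $A\subset X$
\item[(F2)] if $\langle z_n:n\in\gw\rangle\mathrel{R}y$ then $\bigcap_n\tilde V_{z_n}\setminus\tilde V_y$ is null
\item[(F3)] if countably many sequences converge to the same point $z\in Z$, then every neighborhood of $z$ contains a point to which all of them are $R$-related.
\end{description}
The capacity is \emph{analytically stable} if it has a frame with $R$ analytic.
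\end{definition}

\noindent Only the classes of the sets $\tilde V_z$ modulo $I_c$ matter, and in the absence of choice it is enough to specify these classes. Every capacity has a frame with $R$ \emph{coanalytic} (Lemma~\ref{standardlemma}). A stable capacity has a frame in which $R$ is just the relation of convergence.

\begin{theorem}
\label{adtheorem}
(ZF+DC+AD) The following are equivalent for every capacity $c$:
\begin{enumerate}
\item $c$ is analytically stable
\item every set has a Borel subset of the same capacity
\item $c$ is continuous in increasing wellordered unions
\item every coanalytic set has a Borel subset of the same capacity.
\end{enumerate}
\end{theorem}

Section~\ref{examples} verifies (1) for stable capacities, strongly subadditive capacities, and capacities defined by countably many open pavers. It also gives a general test. The axioms of a capacity imply that for any open sets $O_n$ and any $\eps>0$, the set $\liminf_nO_n$ has an open superset of capacity at most $\sup_nc(O_n)+\eps$. \emph{If this superset can be chosen in a Borel way, then $c$ is analytically stable.} Finally, a weaker form of (2) needs no hypothesis. Let $c_*(A)$ be the supremum of the capacities of the compact subsets of $A$.

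\begin{theorem}
\label{envelopetheorem}
(ZF+DC+AD) For every capacity $c$, every set $A\subset X$ has a coanalytic superset $S$ with $c_*(S)=c_*(A)$.
\end{theorem}

Determinacy proofs of capacitability go back at least to Busch \cite{busch}. Besides the stable capacities, Zapletal treated strongly subadditive capacities and pavement submeasures \cite{z:preservation}; the book \cite{z:book} is the general reference. For suitably definable $\sigma$-ideals, Schilhan \cite{schilhan} recently characterized properness by a weak universality property, which quantifies over forcing extensions of countable models. He also derived closure of the ideal under wellordered unions, under AD+, from a stronger universality property. That property implies properness and concerns the null sets only. Theorem~\ref{adtheorem} concerns the values of $c$ and also applies when the forcing is improper.

Several of our tools are borrowed. The game of Section~\ref{analyticsection} and Lemma~\ref{absorptionlemma}(3) are adapted from \cite{z:potential}. Lemma~\ref{innerlemma} follows the argument for Laver forcing in \cite[Proposition 4.1]{z:preservation}. The key Lemma~\ref{mainlemma} is an overspill argument in the tradition of \cite{harrison}.

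We were not able to remove the hypothesis from the second part of Zapletal's theorem altogether, or to show that it cannot be removed.

\begin{question}
Is every capacity analytically stable? Is every weakly stable capacity analytically stable?
\end{question}

\noindent By Theorem~\ref{adtheorem}, the first question is the remaining part of the main question of \cite{z:potential}, for subadditive capacities. A counterexample would already fail at a coanalytic set, and it would have to fail the Borel test above.

Descriptive set theoretic terminology is that of \cite{kechris}. The letters DC and AD stand for the axioms of dependent choice and determinacy, and $\proj$ denotes the projection into $X$. We use Choquet's theorem \cite[30.13]{kechris} in the form that $c_*(A)=c(A)$ for analytic sets $A$.

\section{Weakly stable capacities}

Fix a capacity $c$ on $X$. Continuity in increasing unions gives Fatou's inequality
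$$c(\liminf_nA_n)\leq\liminf_nc(A_n).$$
Let $\cB=\{C_i:i\in\gw\}$ be a basis of $X$ which contains the empty set and is closed under finite unions, listed so that each member appears infinitely often. A \emph{code} is a set $u\subset\gw$, and it stands for the open set $O_u=\bigcup_{i\in u}C_i$.

Let $U$ be the set of codes, with the smallest topology that refines the Cantor topology and makes the function $u\mapsto c(O_u\cup C)$ continuous for each $C\in\cB$. These functions are lower semicontinuous in the Cantor topology, so their joint graph is $G_\delta$. Hence $U$ is Polish, with the usual Borel sets. Note that $u_n\to u$ implies $O_u\subset\liminf_nO_{u_n}$.

Write $J(O)$ for the collection of sets absorbed by the open set $O$.

\begin{lemma}
\label{absorptionlemma}
\begin{enumerate}
\item If $c(A\cup O\cup C)=c(O\cup C)$ for all $C\in\cB$, then $A\in J(O)$.
\item $J(O)$ is closed under subsets and countable unions, and it contains $O$ and all null sets. Moreover, $J(\emptyset)=I_c$.
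\item If $u_n\to u$ in $U$ and $A_n\in J(O_{u_n})$ for all $n$, then $\bigcap_nA_n\in J(O_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), an open set $W\supset O$ is an increasing union of sets of the form $O\cup C$, so $c(A\cup W)=c(W)$. For an arbitrary $E\supset O$ we get $c(A\cup E)\leq c(W)$ for all open $W\supset E$, and outer regularity applies.

For (2), if $A,A'\in J(O)$ and $E\supset O$ then $c(A\cup A'\cup E)=c(A'\cup E)=c(E)$. The rest follows from continuity and subadditivity.

For (3), let $C\in\cB$. The set $\bigcap_nA_n\cup O_u\cup C$ is contained in $\liminf_n(A_n\cup O_{u_n}\cup C)$. Its capacity is therefore at most $\lim_nc(O_{u_n}\cup C)=c(O_u\cup C)$. Now use (1).
\end{proof}

For a condition $p\in P_{I_c}$, let $F(p)$ be the set of codes $u$ such that the conditions absorbed by $O_u$ are dense below $p$.

\begin{lemma}
\label{closedlemma}
If $c$ is weakly stable then $F(p)$ is closed in $U$, and every null set is covered by some $O_u$ with $u\notin F(p)$.
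\end{lemma}

\begin{proof}
Suppose that $u_n\in F(p)$, $u_n\to u$ and $q\leq p$. Weak stability gives a condition below $q$ absorbed by all the sets $O_{u_n}$. By Lemma~\ref{absorptionlemma}(3) it is absorbed by $O_u$. Thus $u\in F(p)$.

Given a null set $N$, choose codes $u_n\subset\gw\setminus n$ with $N\subset O_{u_n}$ and $c(O_{u_n})<2^{-n}$. By subadditivity they converge to the empty code, which is not in $F(p)$ because $J(\emptyset)=I_c$. So some $u_n$ is not in $F(p)$.
\end{proof}

Recall the following from \cite[Sections 2.1 and 2.2]{z:book}. Let $M$ be a countable elementary submodel of a large structure. Each $M$-generic filter $g\subset P_{I_c}\cap M$ determines an \emph{$M$-generic point} $x$, which lies in a Borel set $B\in M$ exactly when $B\in g$. The poset is proper if and only if, for all such $M$ and all conditions $p\in M$, the $M$-generic points of $p$ form a positive set.

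\begin{lemma}
\label{genericlemma}
Suppose that $c$ is weakly stable, $M$ contains $c$, $U$ and a condition $p$, and $u\notin F(p)$ is any code. Then $p\setminus O_u$ contains an $M$-generic point.
\end{lemma}

\begin{proof}
Fix a countable basis of $U$ in $M$, and list the open dense subsets of $P_{I_c}$ in $M$ as $D_n:n\in\gw$. We build conditions $p=p_0\geq p_1\geq\dots$ in $M$ with $p_{n+1}\in D_n$ and $u\notin F(p_n)$.

Given $p_n$, there is $q\leq p_n$ below which no condition is absorbed by $O_u$, and we may take $q\in D_n$. Then $u\notin F(q)$. Since $F(q)$ is closed, it is disjoint from some basic neighborhood $G$ of $u$. The statement that some $q\leq p_n$ in $D_n$ satisfies $F(q)\cap G=\emptyset$ does not mention $u$, and its parameters are in $M$. Let $p_{n+1}\in M$ be a witness to it.

The conditions $p_n$ generate an $M$-generic filter, with a generic point $x\in p$. If $x\in O_u$ then $x\in C_i$ for some $i\in u$. So $C_i$ is in the filter, and $p_n\subset C_i\subset O_u$ for some $n$. This contradicts $u\notin F(p_n)$.
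\end{proof}

\begin{proof}[Proof of Theorem~\ref{propertheorem}]
If (1) holds, the last two lemmas show that no null set contains all $M$-generic points of $p$. This gives (2), and (2) implies (3) for any poset.

Assume (3), and let $p$ and $O_n$ be as in the definition of weak stability. Choose maximal antichains $D_n\subset J(O_n)$ below $p$. By (3) there are $q\leq p$ and a countable set $D$ such that $q$ forces the generic filter to meet $D\cap D_n$ for all $n$. The Borel set $q\setminus\bigcup(D\cap D_n)$ is null, for otherwise it would be a condition below $q$ incompatible with every member of $D\cap D_n$. By Lemma~\ref{absorptionlemma}(2), $q\in J(O_n)$ for all $n$.
\end{proof}

\section{Analytically stable capacities}
\label{analyticsection}

This section takes place in ZF+DC. We will use the boundedness theorem \cite[31.1]{kechris}, which says that a wellfounded analytic relation has countable rank. We will also use the following description of the neighborhoods in $U$.

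\begin{description}
\item[(*)] Given a neighborhood of $u$, there are $m\in\gw$, $\eps>0$ and a finite nonempty $\mathcal F\subset\cB$ such that the neighborhood contains every code $v\supset u$ with $v\cap m=u\cap m$ and $c(O_v\cup C)\leq c(O_u\cup C)+\eps$ for all $C\in\mathcal F$.
\end{description}

\begin{lemma}
\label{standardlemma}
Put $Z=U$, $w(u)=c(O_u)$, $V_u=\tilde V_u=O_u$, and let $\langle u_n\rangle\mathrel{R}v$ if $\bigcap_nO_{u_n}\subset O_v$. This is a frame, and $R$ is coanalytic.
\end{lemma}

\begin{proof}
Only (F3) needs an argument. Suppose that $\lim_nu^k_n=u$ for all $k$, and let $m,\eps,\mathcal F$ be as in (*). By Lemma~\ref{absorptionlemma}, $O_u$ absorbs the set $A=\bigcup_k\bigcap_nO_{u^k_n}$. For each $C\in\mathcal F$ choose an open set $W_C\supset A\cup O_u\cup C$ of capacity at most $c(O_u\cup C)+\eps$. The code $v=u\cup\{i\geq m:C_i\subset\bigcap_{C\in\mathcal F}W_C\}$ works.
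\end{proof}

We call this the \emph{standard frame}. For the next few paragraphs, fix an arbitrary frame.

Let $T$ be the set of finite sequences of pairs of natural numbers, and write $\tau bj$ for the extension of $\tau\in T$ by the pair $\langle b,j\rangle$. A \emph{convergent tree} is a family $\bz=\langle z_\tau:\tau\in T\rangle$ of points of $Z$ such that $\lim_jz_{\tau bj}=z_\tau$ for all $\tau$ and $b$. An \emph{escape} from $\bz$ for a point $x\in X$ is a set $Q\subset T$ which contains $\emptyset$ and is such that for every $\tau\in Q$,
$$x\notin V_{z_\tau}\quad\text{and}\quad\forall b\ \exists j\ \tau bj\in Q.$$
Let $S(\bz)$ be the set of points which have no escape. It is a coanalytic superset of $V_{z_\emptyset}$.

Let $Y$ be a nonempty Polish space, $E\subset X\times Y$ and $r>0$. Fix continuous surjections $f:\baire\to\{z\in Z:w(z)<r\}$ and $g:\baire\to X\times Y$. In each round of the game $H(E,r)$, Player I plays a natural number, and then Player II either plays a natural number or passes. Let $a$ and $b$ be the sequences of numbers played by I and II respectively. Player II wins if $b$ is infinite and $g(b)=\langle x,y\rangle$ satisfies $\langle x,y\rangle\in E$ and $x\notin V_{f(a)}$.

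\begin{lemma}
\label{gamelemma}
\begin{enumerate}
\item If Player II has a winning strategy in $H(E,r)$, then there is an analytic set $F\subset E$ with $c(\proj F)\geq r$.
\item If Player I has a winning strategy in $H(E,r)$, then there is a convergent tree $\bz$ with $w(z_\emptyset)<r$ and $\proj E\subset S(\bz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $F\subset E$ be the analytic set of all points $g(b)$ that the strategy can produce. If $c(\proj F)<r$, then (F1) gives a sequence $a$ with $\proj F\subset V_{f(a)}$. Playing $a$ defeats the strategy.

For (2), take a finite or infinite sequence $\tau$ of pairs $\langle b_n,j_n\rangle$. Let Player II pass $j_0$ times, play $b_0$, pass $j_1$ times, play $b_1$, and so on, passing forever once $\tau$ is exhausted. Put $z_\tau=f(a)$, where $a$ is the response of the strategy. For $\tau\in T$, the plays given by $\tau$ and $\tau bj$ agree for at least $j$ rounds, so we have a convergent tree. Similarly, $z_{\theta\restriction n}\to z_\theta$ for infinite $\theta$.

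Suppose that $\langle x,y\rangle=g(\langle b_n:n\in\gw\rangle)\in E$ and $x$ has an escape $Q$. Choose numbers $j_n$ so that all initial segments of the sequence $\theta$ of pairs $\langle b_n,j_n\rangle$ are in $Q$. The strategy wins the play given by $\theta$, so $x\in V_{z_\theta}$. By the openness in (F1), $x\in V_{z_{\theta\restriction n}}$ for large $n$. This contradicts $\theta\restriction n\in Q$.
\end{proof}

It remains to estimate the sets $S(\bz)$. The inner estimate holds for all capacities.

\begin{lemma}
\label{innerlemma}
If $\bu$ is a convergent tree in the standard frame, then every analytic subset of $S(\bu)$ has capacity at most $c(O_{u_\emptyset})$.
\end{lemma}

\begin{proof}
For $\alpha<\gw_1$ define
$$S^\alpha_\tau=O_{u_\tau}\cup\bigcup_b\bigcap_j\bigcup_{\beta<\alpha}S^\beta_{\tau bj}.$$
By Lemma~\ref{absorptionlemma} and induction on $\alpha$, $O_{u_\tau}$ absorbs $S^\alpha_\tau$ for all $\tau$. If $x\notin\bigcup_\alpha S^\alpha_\emptyset$ then $\{\tau:x\notin\bigcup_\alpha S^\alpha_\tau\}$ is an escape for $x$. Thus $S(\bu)\subset\bigcup_\alpha S^\alpha_\emptyset$.

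The displayed formula describes the stages of a monotone Borel operator on $T\times X$. By \cite[Theorem 1.6]{cm}, every analytic subset of the least fixed point of such an operator is contained in a countable stage. So every analytic subset of $S(\bu)$ is contained in some $S^\alpha_\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{envelopetheorem}]
Use the standard frame, and let $Y$ be a singleton. If $r>c_*(A)$, then Player II has no winning strategy in $H(A,r)$, by Lemma~\ref{gamelemma}(1) and Choquet's theorem. So Player I has one, and the last two lemmas give a coanalytic set $S_r\supset A$ with $c_*(S_r)<r$. Intersect these sets along a sequence of numbers $r$ decreasing to $c_*(A)$.
\end{proof}

The outer estimate is where analytic stability is used.

\begin{lemma}
\label{mainlemma}
If $\bz$ is a convergent tree in a frame with $R$ analytic, then $c(S(\bz))\leq w(z_\emptyset)$.
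\end{lemma}

\begin{proof}
Fix $r>w(z_\emptyset)$ and a compatible metric on $Z$. Let $N_\emptyset=\{z:w(z)<r\}$, and let $N_{\tau bj}$ be the open ball of radius $2^{-j}$ around $z_{\tau bj}$. Consider the nonempty Polish space $W=\prod_{\tau\in T}N_\tau$. Every $\by\in W$ satisfies $\lim_jy_{\tau bj}=z_\tau$ for all $\tau$ and $b$.

For $\by',\by\in W$, put $\by'\prec\by$ if for every $\tau\in T$ the following sequences are all $R$-related to $y_\tau$:
\begin{itemize}
\item the constant sequence with value $z_\tau$
\item the sequences $\langle y'_{\tau bj}:j\in\gw\rangle$ for $b\in\gw$.
\end{itemize}
This is an analytic relation. All the sequences listed converge to $z_\tau$. So (F3), applied at each $\tau$, shows that for every countable set $D\subset W$ there is $\by\in W$ with $\by'\prec\by$ for all $\by'\in D$.

It follows that $\prec$ is illfounded. Otherwise, by the boundedness theorem, its rank function would take only countably many values. Let $D$ contain one point of each rank. A point above all members of $D$ would have a rank larger than every value of the rank function, which is absurd.

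Choose a descending sequence $\by^0\succ\by^1\succ\dots$ and diagonalize: put $y_\tau=y^{|\tau|}_\tau$ and $H_\tau=V_{z_\tau}\cup\tilde V_{y_\tau}$. By (F2) for the constant sequence, $H_\tau$ and $\tilde V_{y_\tau}$ differ by a null set. Since $\by^{|\tau|+1}\prec\by^{|\tau|}$, the sequence $\langle y_{\tau bj}:j\in\gw\rangle$ is $R$-related to $y_\tau$. So by (F2) again, the set
$$N=\bigcup_{\tau,b}\Bigl(\bigcap_jH_{\tau bj}\setminus H_\tau\Bigr)$$
is null. If $x\notin H_\emptyset\cup N$, then $\{\tau:x\notin H_\tau\}$ is an escape for $x$. Therefore $S(\bz)\subset H_\emptyset\cup N$ and $c(S(\bz))\leq c(\tilde V_{y_\emptyset})\leq w(y_\emptyset)<r$.
\end{proof}

\begin{corollary}
\label{unfoldedcorollary}
(AD) If $c$ is analytically stable, then every set $E\subset X\times Y$ has an analytic subset $F$ with $c(\proj F)=c(\proj E)$. In particular, every subset of $X$ has a Borel subset of the same capacity.
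\end{corollary}

\begin{proof}
Use a frame with $R$ analytic. If $0<r<c(\proj E)$, then Lemmas~\ref{gamelemma}(2) and~\ref{mainlemma} show that Player I has no winning strategy in $H(E,r)$. So Player II has one, and there is an analytic set $F_r\subset E$ with $c(\proj F_r)\geq r$. Take the union of countably many of these sets. For the last sentence, let $Y$ be a singleton and apply Choquet's theorem.
\end{proof}

\begin{corollary}
\label{unioncorollary}
(AD) An analytically stable capacity is continuous in increasing wellordered unions.
\end{corollary}

\begin{proof}
Let $A=\bigcup_{\alpha<\kappa}A_\alpha$ be an increasing union and let $r>\sup_\alpha c(A_\alpha)$. For $x\in A$, let $\rho(x)$ be the least $\alpha$ with $x\in A_\alpha$. By outer regularity, the set
$$E=\{\langle x,u\rangle\in A\times U:A_{\rho(x)}\subset O_u\text{ and }c(O_u)<r\}$$
projects onto $A$. Take an analytic set $F\subset E$ with $c(\proj F)=c(A)$. On $F$, put $\langle x,u\rangle\lhd\langle y,v\rangle$ if $y\notin O_u$. This implies $\rho(x)<\rho(y)$. So $\lhd$ is a wellfounded analytic relation, and its rank is countable.

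Let $F_\xi$ be the set of elements of $F$ of rank at most $\xi$. If $\langle x,u\rangle$ has rank $\xi$, then no element of $F_\xi$ is $\lhd$-above it, which means that $\proj F_\xi\subset O_u$. Thus $\proj F$ is a countable increasing union of sets of capacity less than $r$, and $c(A)\leq r$.
\end{proof}

We turn to the necessity of the hypothesis.

\begin{lemma}
\label{converselemma}
If every coanalytic set has a Borel subset of the same capacity, then $c$ is analytically stable.
\end{lemma}

\begin{proof}
Fix a compatible metric $d$ on $U$. Let $Z$ be the closed subspace of $U^T$ consisting of those $\bu$ with $d(u_{\tau bj},u_\tau)\leq2^{-j}$ for all $\tau,b,j$. These are convergent trees in the standard frame. Put
$$w(\bu)=c(O_{u_\emptyset}),\qquad V_\bu=O_{u_\emptyset},\qquad\tilde V_\bu=S(\bu).$$
The assumption and Lemma~\ref{innerlemma} give $c(\tilde V_\bu)\leq w(\bu)$. The constant trees give the formula for $c(A)$ in (F1).

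Write $\bv/bj\in Z$ for the part of the tree $\bv$ rooted at the node $\emptyset bj$. Let $\langle\bu^n\rangle\mathrel{R}\bv$ if there is $b$ such that for every $j$, the tree $\bv/bj$ is one of the trees $\bu^n$. This relation is Borel. If it holds, then an escape from $\bv$ for a point $x$ yields an escape for $x$ from some $\bv/bj$, and so from some $\bu^n$. Thus $\bigcap_nS(\bu^n)\subset S(\bv)$, which is (F2).

For (F3), suppose that $\lim_n\bu^{k,n}=\bu$ for each $k$, and let $m\in\gw$. Define $\bv\in Z$ as follows. Put $v_\emptyset=u_\emptyset$, and $\bv/bj=\bu/bj$ for $b<m$. For $b=m+k$ put $\bv/bj=\bu^{k,n}$, where $n$ is least with $d(u^{k,n}_\emptyset,u_\emptyset)\leq2^{-j}$. All the given sequences are $R$-related to $\bv$, and $\bv$ tends to $\bu$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adtheorem}]
By the two corollaries, (1) implies (2) and (3). Clearly (2) implies (4). So does (3), because a coanalytic set is an increasing union of $\gw_1$ Borel sets, whose capacities are eventually constant. By Lemma~\ref{converselemma}, (4) implies (1).
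\end{proof}

If $E$ is coanalytic then so is the payoff set for Player II in $H(E,r)$. The equivalence of (1) and (4) therefore needs only analytic determinacy.

\section{Examples}
\label{examples}

\subsection{Stable capacities}

The next lemma shows that our theorems contain the main theorem of \cite{z:potential}.

\begin{lemma}
Suppose that for every open set $O$ there is a Borel set $\hat O\in J(O)$ which contains every member of $J(O)$ up to a null set. Then $c$ is both weakly stable and analytically stable. Every stable capacity satisfies this assumption.
\end{lemma}

\begin{proof}
If the conditions absorbed by $O$ are dense below $p$, then $p\setminus\hat O$ is null, and so $p$ itself is absorbed by $O$. This gives weak stability.

The set $\hat O$ is unique modulo $I_c$, and we may assume that it contains $O$. Modify the standard frame by putting $\tilde V_u=\hat O_u$ and letting $\langle u_n\rangle\mathrel{R}v$ if $u_n\to v$. Then (F1) and (F3) are clear, and (F2) is Lemma~\ref{absorptionlemma}(3).

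If $c$ is stable, put $\hat O=\bigcap_{C\in\cB}\widetilde{O\cup C}$. This set is in $J(O)$ by Lemma~\ref{absorptionlemma}(1). If $A\in J(O)$ and $C\in\cB$, then adding $A\setminus\widetilde{O\cup C}$ to $O\cup C$ does not raise the capacity, so this difference is null. Hence $A\setminus\hat O$ is null.
\end{proof}

\subsection{Strong subadditivity and pavements}

The following two frames recover the results of \cite{z:preservation} on wellordered unions for these classes of capacities. In both, a sequence is $R$-related to $y$ if one of its terms is a subset of $y$, and (F2) is trivial.

\begin{example}
\label{strongexample}
Suppose that $c$ is strongly subadditive, that is, $c(A\cup B)+c(A\cap B)\leq c(A)+c(B)$ for all $A,B$. Take the standard frame with the relation $R$ just described. If $u_n\to u$, then $c(O_{u_n}\cap O_u)\to c(O_u)$ by Fatou's inequality. So the numbers $\delta_n=c(O_{u_n}\cup O_u)-c(O_u)$ tend to zero by strong subadditivity. Another application of it gives $c(E\cup O_{u_n})\leq c(E)+\delta_n$ for all $E\supset O_u$.

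To verify (F3), take $m,\eps$ from (*). From each of the given sequences choose a term agreeing with $u$ below $m$, so that the corresponding numbers $\delta$ have sum at most $\eps$. The union of $u$ and the chosen terms is as required.
\end{example}

\begin{example}
Suppose that there are lower semicontinuous functions $f_i\geq0$ and weights $w_i>0$ such that
$$c(A)=\inf\Bigl\{\sum_{i\in z}w_i:z\subset\gw\text{ and }\sum_{i\in z}f_i>1\text{ on }A\Bigr\}.$$
Capacities given by countably many open pavers are the case where each $f_i$ is twice a characteristic function. Put $w(z)=\sum_{i\in z}w_i$ and $V_z=\tilde V_z=\{x:\sum_{i\in z}f_i(x)>1\}$. Let $Z$ be the space of sets of finite weight, with the metric $w(z\mathbin{\triangle}z')$. For (F3), add to $z$ one term from each sequence, chosen so that their distances from $z$ have a small sum.
\end{example}

\subsection{A Borel test}

\begin{theorem}
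Suppose that there is a Borel function $\Phi$ which assigns to every rational $\delta>0$ and every sequence of codes $\langle a_l:l\in\gw\rangle$ a code $v$ with
$$\liminf_lO_{a_l}\subset O_v\quad\text{and}\quad c(O_v)\leq\sup_lc(O_{a_l})+\delta.$$
Then $c$ is analytically stable.
\end{theorem}

\begin{proof}
We shrink the relation of the standard frame to an analytic one. Say that a code is \emph{derived} from $\langle u_n\rangle$ if it includes a code of the form $\Phi(\delta,\langle a_l\rangle)$, where each $a_l$ includes one of the codes $u_n$. A derived code stands for a superset of $\bigcap_nO_{u_n}$.

For $m\in\gw$ and codes $v_1,\dots,v_t$, let $[v_1,\dots,v_t]_m$ be the set of those $i\geq m$ such that $C_i\subset C_{i_1}\cap\dots\cap C_{i_t}$ for some $i_1\in v_1,\dots,i_t\in v_t$. This is a code for $O_{v_1}\cap\dots\cap O_{v_t}$, and it is a Borel function of its arguments. Put $\langle u_n\rangle\mathrel{R}v$ if $v\supset[v_1,\dots,v_t]_m$ for some $m$ and some $v_1,\dots,v_t$ derived from $\langle u_n\rangle$. This relation is analytic and satisfies (F2).

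For (F3), suppose that $\lim_nu^k_n=u$ for all $k$, and let $m,\eps,\mathcal F$ be as in (*). Fix $C\in\mathcal F$. We build codes $e_0\subset e_1\subset\dots$, starting with $e_0=u\cup\{i\}$ where $C_i=C$. Given $e_k$, choose a positive rational $\delta\leq\eps2^{-k-2}$. For each $l$ the set $O_{e_k\cap l}$ belongs to $\cB$, so
$$\lim_nc(O_{u^k_n}\cup O_{e_k\cap l})=c(O_u\cup O_{e_k\cap l})\leq c(O_{e_k}).$$
Choose $n$ so that the code $a_l=u^k_n\cup(e_k\cap l)$ satisfies $c(O_{a_l})\leq c(O_{e_k})+\delta$. Put $e_{k+1}=e_k\cup\Phi(\delta,\langle a_l\rangle)$. Since $O_{e_k}\subset\liminf_lO_{a_l}$, we have $c(O_{e_{k+1}})\leq c(O_{e_k})+2\delta$.

The code $v_C=\bigcup_ke_k$ is derived from each of the given sequences. Moreover, $O_{v_C}\supset O_u\cup C$ and $c(O_{v_C})\leq c(O_u\cup C)+\eps$. Hence $v=u\cup[v_C:C\in\mathcal F]_m$ satisfies the demands of (*), and all the given sequences are $R$-related to it.
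\end{proof}

\subsection{Hausdorff contents}
\label{hausdorffsection}

For $0<s\leq1$ and $A\subset\cantor$, let $h_s(A)$ be the infimum of the sums $\sum_t2^{-s|t|}$ over all covers of $A$ by cylinders $[t]$. This is a capacity, by the increasing sets lemma for net measures \cite[Section 2.7]{rogers}. It is strongly subadditive. Indeed, given covers of $A$ and of $B$, each by disjoint cylinders, one copy of each maximal cylinder among them gives a cover of $A\cup B$, and what is left covers $A\cap B$. The null sets of $h_s$ are those of the $s$-dimensional Hausdorff measure, and $h_1$ is the usual outer measure.

\begin{fact}
\label{dimensionfact}
(Besicovitch and Davies; see \cite{rogers,howroyd}) A Borel subset of $\cantor$ of Hausdorff dimension greater than $s>0$ has a compact subset of dimension exactly $s$.
\end{fact}

\begin{example}
The capacity $c=h_{1/2}+h_1$ is weakly stable but not stable. It has the same null sets as the pavement submeasure $h_{1/2}$, so its forcing is proper \cite{fz}, and Theorem~\ref{propertheorem} gives weak stability.

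Now let $O=[0]\cup[10]$, so that $h_{1/2}(O)=1$ and $h_1(O)=3/4$. A Borel set $\tilde O\supset O$ of the same capacity has measure $3/4$. By Fact~\ref{dimensionfact}, its complement contains a compact set $K$ of dimension $2/3$. Then $c(K)>0$ and yet $c(O\cup K)=c(O)$.
\end{example}

\begin{example}
The function $c=\sum_{n\geq1}2^{-n}h_{1/n}$ is a strongly subadditive capacity, and its null sets are the sets of dimension zero. By Fact~\ref{dimensionfact}, for each $n$ the $h_{1/n}$-null conditions are dense in $P_{I_c}$. So for a countable elementary submodel $M$, the set of $M$-generic points is covered by countably many $h_{1/n}$-null sets for each $n$, and it is $c$-null. The forcing is not proper.

Thus $c$ is not even weakly stable. It is analytically stable by Example~\ref{strongexample}, so the conditions of Theorem~\ref{adtheorem} do not imply those of Theorem~\ref{propertheorem}.
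\end{example}

\end{document}
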